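# The pressure of a Hölder continuous flow in a bounded domain, by the method of images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of De Rosa, Latocca and Stefani on the Hölder regularity of the hydrodynamic pressure up to the boundary. The pressure is constructed directly as a Newtonian potential, plus its mirror image, plus a $C^1$ remainder. One construction covers all exponents and all dimensions. It needs no Green function estimates, no extension or approximation of the velocity, and no pseudodifferential calculus. It also gives the double regularity $p\in C^{2\theta}$ for $\theta<\frac12$ on any bounded $C^2$ domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with outer unit normal $n$. Let $0<\theta<1$ and assume

$$
u\in C^\theta(\overline\Omega;\mathbb R^d),\qquad \operatorname{div}u=0\ \text{ in }\mathcal D'(\Omega),\qquad u\cdot n=0\ \text{ on }\partial\Omega. \tag{1}
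$$

As in [6], a *pressure* is a function $p\in C^0(\overline\Omega)$ such that

$$
Lp(\varphi):=-\int_\Omega p\,\Delta\varphi+\int_{\partial\Omega}p\,\partial_n\varphi=\int_\Omega u\otimes u:D^2\varphi\qquad\text{for all }\varphi\in C^2(\overline\Omega). \tag{2}
$$

**Theorem 1.** *Let $\Omega$ be of class $C^{2,\alpha}$, $0<\alpha<1$, and let $u$ satisfy (1). There is exactly one pressure $p$ with zero mean. With $C=C(\Omega,\alpha,\theta)$, it satisfies*

- **(a)** $\|p\|_{C^\theta}\le C\|u\|_{C^0}\|u\|_{C^\theta}$ *for $0<\theta<1$;*
- **(b)** $\|p\|_{C^{1,\min\{\alpha,2\theta-1\}}}\le C\|u\|_{C^\theta}^2$ *for $\frac12<\theta<1$;*
- **(c)** $\|p\|_{C^{2\theta}}\le C\|u\|_{C^\theta}^2$ *for $0<\theta<\frac12$.*

This contains the main theorem of De Rosa, Latocca and Stefani [6, Theorem 1.1]. That theorem gives existence, uniqueness, (a) for $\theta\le\frac12$, and (b), for simply connected $\Omega$. A few more lines give the following.

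**Theorem 2.** *(i) If $\theta=\frac12$ in Theorem 1, then $\|p\|_{C^1_*}\le C\|u\|^2_{C^{1/2}}$, where $C^1_*$ is the Zygmund class.*

*(ii) Existence, uniqueness, (a) and (c) remain true if $\Omega$ is only of class $C^2$.*

### Previous results

Without boundary, the doubling of regularity is due to Silvestre [13]; see also [4, 5, 9]. In bounded domains the following was known.

- Bardos and Titi [2] proved $p\in C^\theta$ for $d=2$. Bardos, Boutros and Titi [1] proved it for $C^4$ domains in $d=3$.
- The proof in [6] of (a) uses a divergence-free extension theorem, a divergence-free tangential approximation of $u$, and pointwise bounds for the Neumann Green function, its second derivatives and their increments. These bounds take a long appendix. Part (b) has a separate proof, which quotes the whole-space theorem. The same paper obtains (c) with an $\varepsilon$-loss on $C^{3,\alpha}$ domains.
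- The strongest earlier result for $\theta\le\frac12$ is in the sequel [7]. It proves (c) and the Zygmund estimate on simply connected $C^{2,1}$ domains, using normal coordinates, pseudodifferential calculus and Littlewood–Paley analysis.
- Li and Wang [10] gave an elementary proof of the interior version of (c) on $C^2$ domains for $d\ge3$. It uses Green function bounds, and its constant degenerates at the boundary.

### What is new

The main contribution is the proof, which has three steps.

1. Subtract a curvature term from the right side of (2). An exact identity shows that the resulting distribution $T$ on $\mathbb R^d$ obeys a scale-by-scale bound with exponent $2\theta$, even on balls that cross $\partial\Omega$.
2. Hence the Newtonian potential $P$ of $T$ has regularity $2\theta$ across $\partial\Omega$. It is harmonic outside $\overline\Omega$.
3. Let $R$ be the reflection in $\partial\Omega$ and $\chi$ a cutoff. Then
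$$p=P+\chi\,(P\circ R)+w+\text{const},$$
where $w$ solves an ordinary variational Neumann problem, and so is $C^1$ with a Hölder gradient.

To my knowledge, (c) and the Zygmund estimate are also new for boundaries rougher than $C^{2,1}$. Theorem 2(ii) confirms the expectation, stated in [6], that a $C^2$ boundary suffices for (a).

Subtracting a constant from both factors of $u\otimes u$ is Silvestre's idea [13]. The method of images and the dyadic summation in Step 2 are classical. In [7] the equation itself is extended across the boundary, which leads to a rough variable-coefficient problem. Here we reflect only a harmonic function, and this makes the error easy to control.

## 2. Notation and classical facts

Until Section 7, $\Omega$ is of class $C^{2,\alpha}$. By homogeneity we assume $\|u\|_{C^\theta}=1$ in Sections 2–5. Constants $C$ do not depend on $u$. Put $\gamma=\min\{\alpha,\theta\}$.

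Beyond calculus and basic properties of harmonic functions, the proof of Theorem 1 uses only the classical Schauder theory of the Neumann Laplacian, in the following two forms.

**(N1)** (Lax–Milgram and [11, Chapter 5]; see also [15].) Let $F\in C^\gamma(\overline\Omega;\mathbb R^d)$, $f\in L^\infty(\Omega)$ and $g\in C^\gamma(\partial\Omega)$, with $\int_\Omega f+\int_{\partial\Omega}g=0$. Then there is $w\in C^{1,\gamma}(\overline\Omega)$ such that
$$
\int_\Omega\nabla w\cdot\nabla\varphi=\int_\Omega(F\cdot\nabla\varphi+f\varphi)+\int_{\partial\Omega}g\varphi\qquad\text{for all }\varphi\in C^1(\overline\Omega),
$$
and $\|w\|_{C^{1,\gamma}}\le C(\|F\|_{C^\gamma}+\|f\|_{L^\infty}+\|g\|_{C^\gamma})$.

**(N2)** ([12, Theorem 3.1].) If $h\in C^\alpha(\overline\Omega)$ has zero mean, there is $\varphi\in C^{2,\alpha}(\overline\Omega)$ with $-\Delta\varphi=h$ and $\partial_n\varphi=0$.

We use (N2) only for uniqueness. Note that (N1) does not apply to (2), whose right side contains second derivatives of $\varphi$.

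**Geometry.** Let $\delta$ be the signed distance to $\partial\Omega$, negative in $\Omega$. Near $\partial\Omega$, the map $(y,t)\mapsto y+tn(y)$, $y\in\partial\Omega$, gives $C^{1,\alpha}$ coordinates in which $\delta=t$ and $\nabla\delta=n(y)$ [8, §14.6]. We extend $n$ as $\nabla\delta\in C^{1,\alpha}$ and put $S=D^2\delta\in C^\alpha$. The matrix $S$ is symmetric, and $Sn=0$ because $|n|=1$.

Fix $\delta_0>0$ so small that on $\{|\delta|\le2\delta_0\}$ these facts hold and $\delta S$ has operator norm at most $\frac14$. Set
$$
U=\{|\delta|<\delta_0\},\qquad \Omega^+=\mathbb R^d\setminus\overline\Omega,\qquad R(x)=x-2\delta(x)n(x).
$$
The reflection $R$ is a $C^{1,\alpha}$ involution of $U$. It fixes $\partial\Omega$ pointwise, and $\delta\circ R=-\delta$. We write $q^*=q\circ R$. Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $\partial\Omega$. Products with $\chi$ or $\nabla\chi$ are extended by zero.

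**Integration by parts.** If $q\in C^0(\overline\Omega)\cap W^{1,1}(\Omega)$, Green's formula gives
$$
Lq(\varphi)=\int_\Omega\nabla q\cdot\nabla\varphi. \tag{3}
$$
Also, (1) implies
$$
\int_\Omega u\cdot\nabla\phi=0\qquad\text{for all }\phi\in C^1(\overline\Omega). \tag{4}
$$
Indeed, let $\eta_\varepsilon=\min\{1,(|\delta|/\varepsilon-1)_+\}$ and test $\operatorname{div}u=0$ with $\eta_\varepsilon\phi$. The term $\phi\,u\cdot\nabla\eta_\varepsilon$ is $O(\varepsilon^{\theta-1})$ and lives on a layer of volume $O(\varepsilon)$, so it disappears as $\varepsilon\to0$.

## 3. Step 1: the cancellation

Let $g=u\cdot Su$ on $\partial\Omega$, so that $\|g\|_{C^\gamma}\le C$. Define a distribution on $\mathbb R^d$, supported in $\overline\Omega$, by
$$
T(\varphi)=\int_\Omega u\otimes u:D^2\varphi-\int_{\partial\Omega}g\,\varphi .
$$

**Lemma 1.** *For every ball $B\subset\mathbb R^d$ of radius $r\le1$ and every $\varphi\in C_c^\infty(B)$,*
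$$
|T(\varphi)|\le C\,r^{d+2\theta}\,\|D^2\varphi\|_{L^\infty}.
$$

*Proof.* Let $a\in\mathbb R^d$ be constant and put $v=u-a$. We claim that
$$
T(\varphi)=\int_\Omega v\otimes v:D^2\varphi-\int_{\partial\Omega}(v\cdot n)^2\operatorname{div}(\varphi n)-\int_{\partial\Omega}\varphi\;v\cdot S(u+a). \tag{5}
$$

Write $\partial_a=a\cdot\nabla$. When we expand $v\otimes v$, the cross terms integrate to zero by (4) with $\phi=\partial_a\varphi$. Hence
$$
\int_\Omega (v\otimes v-u\otimes u):D^2\varphi=\int_\Omega\partial_a^2\varphi=\int_{\partial\Omega}(a\cdot n)\,\partial_a\varphi. \tag{6}
$$

The field $X=\varphi\,(a\cdot n)\big(a-(a\cdot n)n\big)$ is orthogonal to $n$ throughout $U$. Since $\partial_nn=Sn=0$, we have $n\cdot\partial_nX=0$. So on $\partial\Omega$, $\operatorname{div}X$ is the surface divergence of a tangent field, and its integral vanishes:
$$
0=\int_{\partial\Omega}\operatorname{div}X=\int_{\partial\Omega}\Big[(a\cdot n)\,\partial_a\varphi+\varphi\;a\cdot Sa-(a\cdot n)^2\operatorname{div}(\varphi n)\Big].
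$$
Insert this in (6). On $\partial\Omega$ we have $a\cdot n=-v\cdot n$ and $g-a\cdot Sa=v\cdot S(u+a)$. This proves (5).

If $B$ misses $\overline\Omega$, then $T(\varphi)=0$. Otherwise take $a=u(x_0)$ with $x_0\in B\cap\overline\Omega$, so that $|v|\le Cr^\theta$ on $B\cap\overline\Omega$. Normalize $\|D^2\varphi\|_{L^\infty}=1$. Then $|\nabla\varphi|\le Cr$ and $|\varphi|\le Cr^2$, and $B\cap\partial\Omega$ has area at most $Cr^{d-1}$. The three terms in (5) are therefore bounded by
$$
Cr^{d+2\theta},\qquad Cr^{d+2\theta},\qquad Cr^{d+1+\theta}\le Cr^{d+2\theta}.\qquad\blacksquare
$$

## 4. Step 2: the Newtonian potential

**Lemma 2.** *There is a continuous function $P$ on $\mathbb R^d$ with $-\Delta P=T$ such that, on any fixed ball,*
$$
\|P\|_{C^{2\theta}}\le C\ \text{ if }\theta<\tfrac12,\qquad \|P\|_{C^{1,2\theta-1}}\le C\ \text{ if }\theta>\tfrac12. \tag{7}
$$
*For every $\theta\in(0,1)$, $P$ is harmonic in $\Omega^+$, and*
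$$
|\nabla P|\le C\delta^{\theta-1}\ \text{ in }U\cap\Omega^+,\qquad \|\delta\nabla P\|_{C^\theta(U\cap\Omega^+)}\le C. \tag{8}
$$

*Proof.* Let $\Gamma$ be the fundamental solution of $-\Delta$. Take a radial $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and put $\rho_j(x)=2^{jd}\rho(2^jx)$. By the mean value property, $\psi=\Gamma*(\rho_1-\rho_0)$ belongs to $C_c^\infty(B_1)$. The functions $\psi_j(x)=2^{j(d-2)}\psi(2^jx)$ satisfy $-\Delta\psi_j=\rho_{j+1}-\rho_j$. Define
$$
P=\sum_{j\ge-1}P_j,\qquad P_{-1}=(\Gamma*\rho)*T,\qquad P_j=\psi_j*T\quad(j\ge0).
$$
On any fixed ball,
$$
|D^kP_j|\le C\,2^{j(k-2\theta)},\qquad k=0,1,2. \tag{9}
$$
For $j\ge0$ this is Lemma 1 with $\varphi=(D^k\psi_j)(x-\cdot)$ and $r=2^{-j}$. For $j=-1$ it holds because $\Gamma*\rho$ is smooth and $|T(\varphi)|\le C\|\varphi\|_{C^2(\overline\Omega)}$.

Thus the series converges locally uniformly, and $-\Delta P=\lim_j\rho_j*T=T$. In particular $P$ is harmonic in $\Omega^+$.

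If $0<s<1$ and $s\le2\theta$, then (9) gives
$$
|P(x)-P(y)|\le C\sum_j\min\big\{2^{-js},\,2^{j(1-s)}|x-y|\big\}\le C|x-y|^s .
$$
If $\theta>\frac12$, the same computation applies to $\nabla P$ with $s=2\theta-1$. This proves (7). The choice $s=\theta$ bounds $P$ in $C^\theta$ for every $\theta$.

Now let $0<\delta(x)<2\delta_0$. The function $P-P(x)$ is harmonic in $B(x,\delta(x))$ and is bounded there by $C\delta(x)^\theta$. The interior derivative estimates give $|D^kP(x)|\le C\delta(x)^{\theta-k}$ for $k=1,2$. Hence $V=\delta\nabla P$ satisfies
$$
|V|\le C\delta^\theta,\qquad|\nabla V|\le C\delta^{\theta-1}.
$$
Let $x,y\in U\cap\Omega^+$ with $\delta(y)\le\delta(x)$. If $|x-y|\ge\delta(x)/2$, use the first bound at $x$ and at $y$. Otherwise integrate the second along the segment $[x,y]$, on which $\delta\ge\delta(x)/2$. In both cases $|V(x)-V(y)|\le C|x-y|^\theta$. $\blacksquare$

## 5. Step 3: the image

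**Lemma 3.** *There are $F$ and $f$ with $\|F\|_{C^\gamma(\overline\Omega)}+\|f\|_{L^\infty(\Omega)}\le C$ such that, for all $\varphi\in C_c^\infty(\mathbb R^d)$,*
$$
T(\varphi)=L(P+\chi P^*)(\varphi)+\int_\Omega(F\cdot\nabla\varphi+f\varphi). \tag{10}
$$

*Proof.* By (8), $\nabla P$ is integrable on $U\cap\Omega^+$. Split $T(\varphi)=-\int_{\mathbb R^d}P\Delta\varphi$ into integrals over $\Omega$ and $\Omega^+$. Integrating by parts in $\Omega^+$, whose outer normal is $-n$, gives
$$
T(\varphi)=LP(\varphi)+J,\qquad J=\int_{\Omega^+}\nabla P\cdot\nabla\varphi .
$$

*Moving $J$ into $\Omega$.* The function $\zeta=\varphi-(\chi\varphi)^*\in C^1_c(\mathbb R^d)$ vanishes on $\partial\Omega$. Since $P$ is harmonic in $\Omega^+$, we have $\int_{\Omega^+}\nabla P\cdot\nabla(\eta_\varepsilon\zeta)=0$. The gradients $\nabla(\eta_\varepsilon\zeta)$ are uniformly bounded, because $|\zeta|\le C|\delta|$. Dominated convergence gives $\int_{\Omega^+}\nabla P\cdot\nabla\zeta=0$.

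So we may replace $\varphi$ by $(\chi\varphi)^*$ in $J$. The matrix $DR=I-2n\otimes n-2\delta S$ is symmetric, and changing variables by $R$ gives
$$
J=\int_{U\cap\Omega}A\nabla P^*\cdot\nabla(\chi\varphi),\qquad A=|\det DR|\,(DR)^{-2}. \tag{11}
$$

*The matrix $A$.* Since $Sn=0$, we have $DR=(I-2n\otimes n)(I-2\delta S)$. The two factors commute, and the first is an orthogonal reflection. Therefore $A=\Phi(\delta S)$, where $\Phi(Z)=\det(I-2Z)\,(I-2Z)^{-2}$. The map $\Phi$ is smooth for $|Z|<\frac12$, and $\Phi(0)=I$. Hence
$$
A=I+\delta E,\qquad E=\int_0^1D\Phi(t\delta S)[S]\,dt\in C^\alpha(U).
$$

*Conclusion.* Expanding (11),
$$
J=\int_\Omega\nabla(\chi P^*)\cdot\nabla\varphi+\int_\Omega(F\cdot\nabla\varphi+f\varphi),
$$
where
$$
F=\chi E\,(\delta\nabla P^*)-P^*\nabla\chi,\qquad f=A\nabla P^*\cdot\nabla\chi .
$$
By (8), $\chi P^*\in C^0(\overline\Omega)\cap W^{1,1}(\Omega)$, so the first integral equals $L(\chi P^*)(\varphi)$ by (3). Again by (8),
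$$
\delta\nabla P^*=-DR\,(\delta\nabla P)^*
$$
is bounded in $C^\gamma(U\cap\Omega)$. The terms containing $\nabla\chi$ are supported away from $\partial\Omega$, where $P^*$ and $\nabla P^*$ are bounded. This gives the bounds on $F$ and $f$. $\blacksquare$

## 6. Proof of Theorem 1

**Existence.** Taking $\varphi=1$ near $\overline\Omega$ in (10) gives $\int_\Omega f+\int_{\partial\Omega}g=0$. Let $w$ be the solution provided by (N1) for the data $F,f,g$. Then $\|w\|_{C^{1,\gamma}}\le C$. Set
$$
p=P+\chi P^*+w-c, \tag{12}
$$
where $c$ is the mean of $P+\chi P^*+w$ over $\Omega$. Thus $|c|\le C$. By (3) and (10),
$$
Lp(\varphi)=T(\varphi)+\int_{\partial\Omega}g\varphi=\int_\Omega u\otimes u:D^2\varphi
$$
for all $\varphi\in C_c^\infty(\mathbb R^d)$. The restrictions of these functions are dense in $C^2(\overline\Omega)$, so (2) holds.

**Uniqueness.** Suppose $q\in C^0(\overline\Omega)$ and $Lq=0$. Testing with the function $\varphi$ from (N2) gives $\int_\Omega qh=0$ for every $h\in C^\alpha(\overline\Omega)$ with zero mean. So $q$ is constant.

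**Estimate (c).** If $\theta<\frac12$, then $P$ is bounded in $C^{2\theta}$ by (7). So is $\chi P^*$, because $R$ is Lipschitz. So is $w$, and (c) follows from (12).

**Estimate (b).** Let $\theta>\frac12$ and $\beta=\min\{\alpha,2\theta-1\}$. By (7), $P$ is bounded in $C^{1,2\theta-1}$. Since $R\in C^{1,\alpha}$, the chain rule bounds $\chi P^*$ in $C^{1,\beta}$. Since $\beta\le\gamma$, $w$ is bounded in $C^{1,\beta}$ too, and (b) follows from (12).

**Estimate (a).** We now drop the normalization of $u$. The inequality
$$
|u(x)-u(y)|^2\le2\|u\|_{C^0}[u]_{C^\theta}|x-y|^\theta
$$
gives $\|u\|_{C^{\theta/2}}^2\le4\|u\|_{C^0}\|u\|_{C^\theta}$. By uniqueness, we may apply (c) to the same $p$ with $\theta/2$ in place of $\theta$. This gives
$$
\|p\|_{C^\theta}\le C\|u\|^2_{C^{\theta/2}}\le C\|u\|_{C^0}\|u\|_{C^\theta}.\qquad\blacksquare
$$

## 7. Proof of Theorem 2

This section is not needed for Theorem 1. Again let $\|u\|_{C^\theta}=1$.

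**(i)** The space $C^1_*(\overline\Omega)$ consists of the restrictions of continuous functions $q$ on $\mathbb R^d$ for which
$$
\|q\|_{L^\infty}+\sup_{x,\ 0<|h|\le1}\frac{|q(x+h)+q(x-h)-2q(x)|}{|h|}<\infty ,
$$
with the quotient norm. It contains the Lipschitz function $w-c$, with norm at most $C$.

Fix $\chi_0\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $\overline\Omega$, and put $Q_j=\chi_0P_j+\chi P_j^*$. Then $\sum_jQ_j=P+\chi P^*$ on $\overline\Omega$. By (9) with $\theta=\frac12$, and since $R\in C^{1,\alpha}$,
$$
|Q_j|\le C2^{-j},\qquad|\nabla Q_j(x+h)-\nabla Q_j(x)|\le C\big(2^j|h|+|h|^\alpha\big).
$$
So the second difference of $\sum_jQ_j$ with step $h$ is at most
$$
C\sum_{2^j|h|\le1}\big(2^j|h|^2+|h|^{1+\alpha}\big)+C\sum_{2^j|h|>1}2^{-j}\le C|h|+C|h|^{1+\alpha}\log\frac2{|h|}\le C|h|.
$$

**(ii)** As in Section 6, it suffices to treat $\theta<\frac12$. If $\Omega$ is of class $C^2$, then $n$ and $R$ are $C^1$ and $S$ is continuous [8, §14.6]. Lemmas 1–3 hold with the same proofs, except that $F$ and $g$ are now bounded only in $L^\infty$. By the trace inequality, the functional
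$$
\ell(\varphi)=\int_\Omega(F\cdot\nabla\varphi+f\varphi)+\int_{\partial\Omega}g\varphi
$$
satisfies $|\ell(\varphi)|\le C\|\varphi\|_{W^{1,1}(\Omega)}$. As before, $\ell(1)=0$.

In place of (N1) we use the following theorem of Simader and Sohr [14]. On a bounded $C^1$ domain, let $1<m<\infty$, and let $\ell$ be a bounded functional on $W^{1,m'}$ with $\ell(1)=0$. Then $\ell(\varphi)=\int_\Omega\nabla w\cdot\nabla\varphi$ for some $w$ with $\|w\|_{W^{1,m}}\le C\|\ell\|$.

Take $m=d/(1-2\theta)$. Morrey's inequality gives $\|w\|_{C^{2\theta}}\le C$. So (12) defines a pressure satisfying (c), and (a) follows as before.

For uniqueness, let $q\in C^0(\overline\Omega)$ have zero mean and satisfy $Lq=0$. By density and the trace inequality, $Lq(\varphi)=0$ for all $\varphi\in H^2(\Omega)$. On a $C^2$ domain, the weak solution of $-\Delta\varphi=q$, $\partial_n\varphi=0$ belongs to $H^2(\Omega)$ [3, Theorem 9.26]. Testing with it gives $\int_\Omega q^2=0$. $\blacksquare$
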